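# Complexity of Randomized Mechanism Design for Many Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

A group that cannot use payments must rely on the rules of its decision procedure to keep its members honest. Conitzer and Sandholm proposed computing these rules separately for each instance. They showed that an optimal randomized mechanism can be found in polynomial time if the number of agents is constant. We study their problem when the number of agents is part of the input. Outcomes and types are listed explicitly, types are independent, utilities are nonnegative, and the objective is social welfare.

With $m$ outcomes, a mechanism that ignores all reports obtains a $1/m$ fraction of the optimal welfare. We show that this guarantee is essentially the best an efficient designer can give: for every $\varepsilon>0$, it is NP-hard to approximate the welfare of the best randomized dominant-strategy mechanism within a factor $m^{1-\varepsilon}$. We then show that the exact problem is EXP-complete, even with two types per agent. Hence it has no polynomial-time algorithm, whether or not P = NP.

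## 1 Introduction

When agents must agree on an outcome, the information needed to choose well is usually held by the agents themselves. A *mechanism* collects their reports and selects an outcome. The most dependable mechanisms make honest reporting a *dominant strategy*, that is, optimal for each agent whatever the others report.

Conitzer and Sandholm [4] treated the choice of a mechanism as a computational problem. The input lists the outcomes, the possible preferences (*types*) of each agent, and the probabilities of these types. They proved that, without payments, designing an optimal deterministic mechanism is NP-complete, while an optimal randomized mechanism can be found by linear programming.

Their linear program has variables for every combination of types, so it grows exponentially with the number of agents, as they point out. The input grows only linearly. Whether this blowup can be avoided decides whether automated mechanism design can work in general for large groups.

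There are reasons for hope. The best outcome for given types is found by scanning a list, and the design problem is convex. Also, for Bayes-Nash implementation with payments, the corresponding blowup can be avoided at an arbitrarily small loss [2].

We show that for dominant strategies it cannot be avoided, even at a very large loss. Unless P = NP, no polynomial-time designer improves by a factor $m^{\varepsilon}$ on the guarantee of the best constant outcome.

The main obstacle to proving this is that the designer may ignore any agents it finds inconvenient, and may randomize over whom it ignores. So a reduction cannot simply add agents to enforce its constraints. We use two arguments that apply to all truthful mechanisms.

1. Influence that an agent has against the interests of otherwise like-minded agents survives whatever those agents report. Few of them can have such influence at once.
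2. The remaining influence leaves those agents almost indifferent. It is described by a polynomial of low degree, and Markov's inequality bounds its total amount.

Section 2 defines the problem. Section 3 proves the hardness of approximation, and Section 4 treats exact optimization. Section 5 extends the first result to mechanisms that must accept all preferences, and to mechanisms given as programs. Sections 6 and 7 discuss related and future research.

## 2 The setting

We use the model of [4], with nonnegative rational inputs written in binary.

**Definition 1** *A* setting *consists of a set $O$ of $m$ outcomes and a set of $N$ agents. Each agent has a list of types. Each type has a probability and a utility vector in $\mathbb{Q}_{\ge0}^O$. The types of different agents are independent.*

A lottery over outcomes is a vector $x\in\mathbb{R}^O$. A type with utility vector $u$ values it at $u\cdot x$.

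**Definition 2** *A* mechanism *maps every profile $\theta$ of reported types to a lottery $x(\theta)$. It is* truthful *if $u\cdot x(\theta)\ge u\cdot x(\theta_i',\theta_{-i})$ for every profile $\theta$, agent $i$ and report $\theta_i'$, where $u$ is the utility vector of $\theta_i$. Its* welfare *$W(x)$ is the expected sum of the agents' utilities under honest reporting. We write* OPT *for the maximum welfare of a truthful mechanism.*

**Definition 3 (RANDOMIZED-MECHANISM-DESIGN)** *The input is a setting and a number $G$. The question is whether* $\mathrm{OPT}\ge G$.

Two trivial mechanisms are truthful and can be found in polynomial time. The *best constant outcome* has welfare at least $\mathrm{OPT}/m$, because a maximum over outcomes is at most a sum over outcomes. The *best dictatorship* gives some agent its favorite outcome, choosing the agent for whom this has the highest expected utility. Its welfare is at least $\mathrm{OPT}/N$.

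We will use two elementary facts. First, truthfulness is unaffected by a positive affine rescaling of any one type's utility vector. Second, agents with a common type behave like a single agent.

**Lemma 1** *Suppose that every member of a group has a type with utility vector $u$, and fix the reports of all other agents. In a truthful mechanism, $u\cdot x$ is maximized over the group's reports when all members report this type.*

**Proof:** Start from any reports and switch the members to this type one at a time. By truthfulness, no switch decreases $u\cdot x$. ∎

## 3 Approximately optimal mechanisms

We reduce from the following problem. It is NP-hard for every fixed $\eta\in(0,1/2)$ by Zuckerman's derandomization [21] of Håstad's theorem [13].

**Definition 4 (GAP-INDEPENDENT-SET)** *The input is a graph with vertex set $V$, where $|V|=n$. The task is to distinguish graphs with an independent set of size at least $n^{1-\eta}$ from graphs whose independent sets all have size at most $n^\eta$.*

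**Theorem 1** *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate* OPT *within a factor $m^{1-\varepsilon}$, even if all utilities lie in $[0,1]$. It is also NP-hard to approximate* OPT *within a factor $N^{1/10}$.*

We first build a setting from an arbitrary list of vectors and prove two lemmas about it. We then choose the vectors to encode a graph.

Let $M\ge2$ and $O=\{1,\dots,M\}\times V$, so that $m=Mn$. Let $f_b$ be the indicator vector of the *block* $\{b\}\times V$. Let $c_1,\dots,c_L\in\mathbb{Z}^O$ have entries of absolute value at most $Z$, where $Z\ge1$. Take $\Lambda$ to be the least power of two with
$$\Lambda\ge 3^{m^3}(mZ)^{m+1},$$
and define
$$\delta=\frac1\Lambda,\qquad J=2\log_2\Lambda,\qquad S=\Big\{\frac{g}{JM}\,2^e\delta\;:\;g\in\{0,\dots,JM\},\ e\in\{0,\dots,J\}\Big\}.$$
Thus $S$ is a grid from $0$ to $\Lambda$. Note also that $Z/\Lambda\le1/M$.

There are $N=LM$ agents $(j,b)$, with $1\le j\le L$ and $1\le b\le M$. The $M$ agents with the same $j$ form a *class*. Put $\pi=1/(4N^2)$. Agent $(j,b)$ has the following types:

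- an *ordinary* type $c_j$, with probability $1-2\pi$;
- an *eager* type $f_b$, with probability $\pi$;
- *test* types $c_j+\tau f_b$, for $\tau\in\{\delta,2\delta,4\delta,\dots,\Lambda\}$;
- further test types $c_j-sf_{b'}$, for $1\le b'\le M$ and $s\in S\setminus\{0\}$.

The test types share the remaining probability $\pi$ equally. The eager type has utility vector $f_b$. For each other type, the utility vector is a positive affine rescaling of the listed vector into $[0,\pi/(2N)]^O$. We use the unscaled vectors in all incentive constraints. The setting can be constructed in time polynomial in $m$, $L$ and $\log Z$.

Fix a truthful mechanism, and let $x^0$ be its lottery when all agents are ordinary. We measure the influence of agent $(j,b)$ in two ways, keeping all other agents ordinary.

- $A_{jb}$ is the probability of block $b$ when the agent reports its eager type.
- $D_{jb}$ is the increase in the probability of block $b$, relative to $x^0$, when the agent reports $c_j+\delta f_b$.

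Let $\Phi=\sum_{j,b}A_{jb}$. Types that are not eager contribute at most $\pi/2$ to the welfare. Given that one agent is eager, all others are ordinary with probability at least $1-2N\pi$. Hence
$$|W(x)/\pi-\Phi|\le \tfrac12+2N^2\pi=1. \tag{1}$$

The first lemma says that nearly all the influence in a class must already be available to types that are extremely close to the ordinary type.

**Lemma 2** *For every class $j$, we have $\sum_b A_{jb}\le 13+\sum_bD_{jb}$.*

**Proof:** All agents outside class $j$ remain ordinary. Fix $b$, and write $c=c_j$ and $f=f_b$. Let $x(\tau,s)$ be the lottery when agent $(j,b)$ reports $c+\tau f$ and the rest of its class reports $c-sf$. Here $s=0$ means the ordinary type. Put $F(\tau,s)=f\cdot x(\tau,s)$. Adding the inequalities of Lemma 1 for two values of $s$ shows that $F(\tau,s)$ is nonincreasing in $s$.

Fix $\tau\in\{\delta,2\delta,\dots,\Lambda/2\}$, and define
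$$Y(s)=F(2\tau,s)-F(\tau,s),\qquad H(s)=(c-sf)\cdot\big(x(\tau,s)-x(2\tau,s)\big).$$
The incentive constraints between the types $c+\tau f$ and $c+2\tau f$ give
$$\tau Y(s)\le c\cdot\big(x(\tau,s)-x(2\tau,s)\big)\le2\tau Y(s).$$
Consequently $Q(s)=H(s)/(2\tau+s)$ satisfies
$$Q(s)\le Y(s),\qquad Q(0)\ge Y(0)/2. \tag{2}$$

We show that $Q$ is almost nondecreasing. Let $s<s'$ be consecutive points of $S$, and put $d=s'-s$. By Lemma 1,
$$(c-s'f)\cdot x(\tau,s')\ \ge\ (c-sf)\cdot x(\tau,s)-d\,F(\tau,s),$$
$$(c-s'f)\cdot x(2\tau,s')\ \le\ (c-sf)\cdot x(2\tau,s)-d\,F(2\tau,s').$$
Subtract, and write $\gamma=F(2\tau,s)-F(2\tau,s')\ge0$. Using (2), we get
$$H(s')\ \ge\ H(s)+dY(s)-d\gamma\ \ge\ (2\tau+s')Q(s)-d\gamma .$$

Let $e\ge0$ be the least integer with $s'\le2^e\delta$. Then $d\le2^e\delta/(JM)$ and $2^e\delta\le2(2\tau+s')$. Therefore
$$Q(s')\ge Q(s)-\frac{2\gamma}{JM}.$$
Along the whole grid, the numbers $\gamma$ sum to at most 1. Together with (2), this gives
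$$Y(\Lambda)\ge \frac{Y(0)}2-\frac{2}{JM}.$$
Summing over the $J$ values of $\tau$, and using $F(\delta,\Lambda)\ge0$, we obtain
$$F(\Lambda,0)-F(\delta,0)\le 2F(\Lambda,\Lambda)+\frac4M. \tag{3}$$

Now let $x^*$ be the lottery when every agent $(j,b')$ in the class reports $c+\Lambda f_{b'}$. This lottery does not depend on $b$. Lemma 1, applied to the type $c-\Lambda f$, gives
$$F(\Lambda,\Lambda)\le f\cdot x^*+2Z/\Lambda.$$
Also, the type $c+\Lambda f$ does not gain by claiming to be eager, so
$$A_{jb}\le F(\Lambda,0)+2Z/\Lambda .$$
Combine these bounds with (3) and with $F(\delta,0)=f\cdot x^0+D_{jb}$. The result is
$$A_{jb}\le D_{jb}+f_b\cdot x^0+2f_b\cdot x^*+\frac{10}M .$$
The blocks partition $O$, so summing over $b$ proves the lemma. ∎

The second lemma bounds the influence of these nearly ordinary types. Call the list $c_1,\dots,c_L$ *scattered* if $L\ge m^3$ and the following holds: whenever $w\in\mathbb{R}^O$ has $f_b\cdot w\ne0$ for some $b$, at most $L/m^3$ indices $j$ have $c_j\cdot w=0$.

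We use A. A. Markov's classical inequality in the following form (see [17]). If a polynomial of degree at most $d$ maps $[0,1]$ into an interval of length $\ell$, then its derivative has absolute value at most $\ell d^2$ on $[0,1]$.

**Lemma 3** *If the list is scattered, then $\sum_jD_{jb}\le76L/m$ for every $b$.*

**Proof:** Write $f=f_b$ and $k=m^3$. Draw $k$ classes uniformly without replacement. Call the sample *good* if every $5m$ of its vectors have $f$ in their linear span.

We first show that the sample is good with probability at least $1-1/m$. Suppose that some $5m$ sampled vectors do not span $f$. Then some $m$ of them span the other $4m$, because the ambient dimension is $m$.

Fix positions in the sample for these two groups. Condition on the $m$ classes in the first group, and suppose that their span misses $f$. Choose $w$ orthogonal to this span with $f\cdot w\ne0$. At most a $1/k$ fraction of all classes are orthogonal to $w$, and removing such classes can only lower this fraction. So the other $4m$ vectors all lie in the span with probability at most $k^{-4m}$. A union bound over the positions shows that the sample is bad with probability at most
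$$k^m\cdot\frac{k^{4m}}{(4m)!}\cdot k^{-4m}=\frac{m^{3m}}{(4m)!}\le\frac1m,$$
where we used $(4m)!\ge m^{4m}$.

Now fix a good sample $R$. For $T\subseteq R$, let $x^T$ be the lottery when the agents $(j,b)$ with $j\in T$ report $c_j+\delta f$ and all other agents are ordinary. For $j\in R\setminus T$, truthfulness gives
$$0\le c_j\cdot\big(x^T-x^{T\cup\{j\}}\big)\le\delta f\cdot\big(x^{T\cup\{j\}}-x^T\big)\le\delta .$$
For $U\subseteq R$, define
$$w_U=\sum_{T\subseteq U}(-1)^{|U\setminus T|}x^T .$$
Pairing $T$ with $T\cup\{j\}$ shows that $|c_j\cdot w_U|\le2^{|U|}\delta$ for every $j\in U$.

If $|U|\ge5m$, then $f$ is a linear combination of at most $m$ independent vectors $c_j$ with $j\in U$. These vectors are integral. By Cramer's rule, the absolute values of the coefficients sum to at most $m\cdot m!\,Z^m\le(mZ)^{m+1}$. Therefore
$$\sum_{|U|\ge5m}|f\cdot w_U|\ \le\ (mZ)^{m+1}\delta\sum_{U\subseteq R}2^{|U|}\ =\ (mZ)^{m+1}3^k\delta\ \le\ 1. \tag{4}$$

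Let $T$ contain each element of $R$ independently with probability $z$. Since $x^T=\sum_{U\subseteq T}w_U$, we have
$$\mathbb{E}[f\cdot x^T]=\sum_{U\subseteq R}(f\cdot w_U)\,z^{|U|}.$$
This lies in $[0,1]$ for all $z\in[0,1]$. Delete the terms of degree at least $5m$. By (4), the remaining polynomial maps $[0,1]$ into $[-1,2]$. Its derivative at zero is $\sum_{j\in R}D_{jb}$. Markov's inequality bounds this by $3(5m)^2=75m^2$.

For a bad sample, the same sum is at most $k$. Taking expectations over the sample,
$$\frac kL\sum_jD_{jb}\le75m^2+\frac km=76m^2 .$$
Since $k=m^3$, the lemma follows. ∎

**Proof of Theorem 1:** Fix an integer $q\ge\max\{30,3/\varepsilon\}$, and let $r=4q$. Take a GAP-INDEPENDENT-SET instance with $\eta=1/r$. We may assume that $n$ exceeds any given constant. Set
$$K=\lceil n^{1-\eta}\rceil,\qquad M=n^{q-1},\qquad m=n^q .$$

Write $\mathbf e_o$ for the unit vector of outcome $o$. The *checks* of a vertex $v$ are the following vectors:

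- $K\mathbf e_{(b,v)}-f_b$, for every $b$;
- $\mathbf e_{(b,v')}$, for every $b$ and every neighbor $v'$ of $v$.

Each vertex has at most $m$ checks.

Choose a prime $p$ with $2rm^4\le p\le4rm^4$. There is one class for each tuple $(v_1,\dots,v_r)\in V^r$ and each $t\in\{0,\dots,p-1\}$. If $a_0,\dots,a_{\ell-1}$ lists the checks of $v_1,\dots,v_r$, then the vector of this class is
$$c=\sum_{i=0}^{\ell-1}(t^i\bmod p)\,a_i ,$$
with the convention $0^0=1$. Here $\ell\le rm$. Thus $L=m^4p$, and we can take $Z=rmpn$. The setting built from this list has size polynomial in $n$.

First suppose that the graph has an independent set $I$ of size $K$. Let $y_b$ be the uniform lottery on $\{b\}\times I$. Every check of a vertex in $I$ is orthogonal to every $y_b$. Call a class *selected* if its tuple lies in $I^r$. The ordinary type of a selected class is indifferent among $y_1,\dots,y_M$. The fraction of selected classes is $(K/n)^r\ge1/n$.

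Run a serial dictatorship over these $M$ lotteries. In a fixed order, each agent of a selected class keeps only its reported favorites among the lotteries that remain. The first surviving lottery is chosen. All other agents are ignored.

This mechanism is truthful. An agent cannot affect the set that it faces, and honesty gives it a favorite element of that set. If one selected agent is eager and all others are ordinary, then the eager agent gets its block with probability 1. So $\Phi\ge LM/n$, and (1) gives
$$\mathrm{OPT}\ge\pi\,(Ln^{q-2}-1). \tag{5}$$

Now suppose that every independent set has size at most $n^\eta$. We claim that the list is scattered. Let $f_b\cdot w\ne0$, and let $I_w$ be the set of vertices whose checks are all orthogonal to $w$. If $v\in I_w$, then
$$w_{(b,v)}=f_b\cdot w/K\ne0,\qquad w_{(b,v')}=0\quad\text{for every neighbor }v'\text{ of }v.$$
So $I_w$ is independent. The fraction of tuples in $I_w^r$ is therefore at most $n^{1-r}\le1/(2m^3)$.

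For any other tuple, the vector $(a_i\cdot w)_{i<\ell}$ is nonzero. Any $\ell$ rows of the integer matrix $(t^i\bmod p)_{t,i}$ have a determinant that is nonzero modulo $p$, by Vandermonde's formula. These rows are thus independent over the reals. So $c\cdot w=0$ for fewer than $\ell$ values of $t$, which is a fraction at most $rm/p\le1/(2m^3)$. This proves the claim.

Lemmas 2 and 3 now show that every truthful mechanism has
$$\Phi\le13L+76LM/m\le89L. \tag{6}$$
By (1), $\mathrm{OPT}\le90\pi L$.

The ratio between the two cases is at least $n^{q-2}/180$. We have $m^{1-\varepsilon}\le n^{q-3}$. Also $N\le16q\,m^9$, so $N^{1/10}\le(16q)^{1/10}n^{q-3}$. For large $n$, the ratio exceeds both $m^{1-\varepsilon}$ and $N^{1/10}$. ∎

## 4 Exactly optimal mechanisms

For the exact problem we can dispense with the assumption P ≠ NP. We reduce from a game in the style of Stockmeyer and Chandra [20]. Write $y^{\oplus i}$ for the bit vector $y$ with bit $i$ flipped.

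**Definition 5 (BIT-GAME)** *The input is a start vector $y^0\in\{0,1\}^h$ and a list of* moves. *A move $o$ specifies a set $B_o$ of bits, a required value for each of them, and a subset $C_o\subseteq B_o$. It is* available *at $y$ if $y$ has the required values. The input satisfies two conditions.*

1. *Exactly one move $o^*$ is available at $y^0$, and $B_{o^*}$ contains all bits.*
2. *If $o$ is available at $y$ and $i\in C_o$, then $i\in B_{o'}$ for every move $o'$ available at $y^{\oplus i}$.*

*A set $X$ of vectors is* safe *if every $y\in X$ has an available move $o$ with $y^{\oplus i}\in X$ for all $i\in C_o$. The question is whether some safe set contains $y^0$.*

**Lemma 4** *BIT-GAME is EXP-hard.*

**Proof:** Every language in EXP is decided by an alternating Turing machine in polynomial space [3]. We may assume that the machine has one binary tape, moves its head at every step, and halts on every branch. Accepting states are universal states without transitions. Rejecting states are existential states without transitions.

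Form a directed *control graph*. Its nodes are a start node, the pairs $(\sigma,p)$ of a state and a head position, and the pairs $(d,p)$ of a transition and a head position. Arcs lead from the start node to the initial state and position, from $(\sigma,p)$ to $(d,p)$ for each transition $d$ out of $\sigma$, and from $(d,p)$ to the resulting state and position. Since the head always moves, no two arcs are opposite.

Use one bit for each tape cell and one for each node. Every move specifies the values of all node bits. In $y^0$, the tape holds the input and only the start node is on. The moves are as follows.

- The move $o^*$ requires $y^0$. The set $C_{o^*}$ contains only the successor of the start node.
- Suppose that only $(\sigma,p)$ is on. The moves also specify the value of cell $p$. If $\sigma$ is existential, there is one move with $C_o=\{(d,p)\}$ for each applicable transition $d$. If $\sigma$ is universal, there is one move whose set $C_o$ consists of all these nodes.
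- Suppose that only $(d,p)$ is on. There is one move for each value of cell $p$. If the value differs from the symbol that $d$ writes, $C_o$ contains only that cell. Otherwise, it contains only the successor of $(d,p)$.
- Suppose that exactly the two ends of an arc are on. There is one move, and $C_o$ contains only the tail of the arc.

Condition 1 is immediate. Condition 2 holds for node bits because all moves specify them. It holds for a cell $p$ because both moves at $(d,p)$ specify that cell.

Once a transition is chosen, the following moves are forced and produce the next configuration of the machine. So the vectors reached under an accepting strategy form a safe set. Conversely, induction on the remaining running time shows that every reachable configuration whose vector lies in a safe set is accepting. ∎

**Theorem 2** *RANDOMIZED-MECHANISM-DESIGN is EXP-complete. This holds even if each agent has at most two types, these are equally likely, and all utilities are integers between $0$ and $4N$.*

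**Proof:** The linear program of [4] has exponential size, so the problem is in EXP.

Given a BIT-GAME instance, create an agent with types 0 and 1 for each bit. Add an agent, numbered 0, who has a single type. The outcomes are the moves and a null outcome. The utilities are as follows.

- Agent $i\ge1$ has utility 4 for move $o$ if $i\in B_o$ and its type is the required value.
- It has utility 2 for $o$ if $i\in C_o$ and its type is not the required value.
- It has utility 0 in all other cases.
- Agent 0 has utility $4h$ for the null outcome, 1 for $o^*$, and $4(h-|B_o|)$ for every other move $o$.

Identify type profiles with bit vectors. The total utility is $4h+1$ for $o^*$ at $y^0$. It is $4h$ for every other available move and for the null outcome. It is at most $4h-1$ for an unavailable move.

Set $G=4h+2^{-h}$. A mechanism attains $G$ exactly when it never chooses an unavailable move and chooses $o^*$ at $y^0$ with probability 1.

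First suppose that a safe set $X$ contains $y^0$. At each $y\in X$, choose a move that witnesses safety. Elsewhere, choose the null outcome. By Condition 1, this attains $G$.

To check truthfulness, suppose that the true profile is $y^{\oplus i}$ and agent $i$ lies, so that $y$ is reported. The lie gives it positive utility only if the outcome at $y$ is a move $o$ with $i\in C_o$, and that utility is 2. In this case $y^{\oplus i}\in X$. By Condition 2, honesty gives it utility 4.

Now suppose that a truthful mechanism attains $G$. Let $X$ be the set of profiles at which it chooses some move with positive probability. Then $y^0\in X$. Take $y\in X$ and a move $o$ that has positive probability there. This move is available.

For $i\in C_o$, agent $i$ can obtain positive utility at the true profile $y^{\oplus i}$ by lying. So honesty must also give it positive utility. The null outcome gives it 0, and hence $y^{\oplus i}\in X$. Thus $X$ is safe. ∎

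By the time hierarchy theorem, P ≠ EXP. So RANDOMIZED-MECHANISM-DESIGN has no polynomial-time algorithm.

## 5 General mechanisms and mechanisms given as programs

The reduction for Theorem 1 lists test types that are exponentially close to one another. Such types are automatically present when a mechanism must work for all preferences, as in classical mechanism design. In that case no large numbers are needed.

Call a mechanism *general* if it accepts every utility vector in $[0,1]^O$ as a report and is truthful on this whole domain. Its welfare is still measured under the given priors.

**Theorem 3** *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate the supremum of the welfare of general mechanisms within a factor $m^{1-\varepsilon}$. This holds even if each prior is supported on two types and all numerators and denominators are written in unary.*

**Proof:** In the reduction for Theorem 1, omit the test types from the input and move their probability to the ordinary type. Scale the ordinary type as $\pi(c_j+Z\mathbf 1)/(4NZ)$. All numerators and denominators are then polynomially bounded, and (1) still holds.

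The serial dictatorship is a general mechanism, so (5) still holds. Every general mechanism is truthful on the rescaled test types, so (6) still holds. ∎

One might also try to avoid the difficulty by never computing OPT or tabulating a mechanism, and computing only the outcome for the reports that are received. This does not help.

**Corollary 1** *Suppose that a polynomial-time algorithm maps a setting and a profile to a lottery. Suppose also that, for every setting, the resulting mechanism is truthful and has welfare at least $\mathrm{OPT}/m^{1-\varepsilon}$, for some fixed $\varepsilon\in(0,1)$. Then* P = NP. *If the algorithm only samples from the lottery, then* NP ⊆ BPP.

**Proof:** On the settings of Theorem 1, we can compute $\Phi$ by evaluating the mechanism at $N$ profiles. If the graph has a large independent set, (1) and (5) give $\Phi\ge90L$ for large $n$. In the other case, $\Phi\le89L$ by (6). With sampling access, polynomially many runs estimate $\Phi$ to within $1/3$ with high probability. ∎

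## 6 Related research

The closest work is that of Conitzer and Sandholm [4], whose hardness results concern deterministic mechanisms. They later studied a self-interested designer [5]. Optimal deterministic auctions for correlated bidders are also hard to find [18], whereas optimal randomized ones can be found in time polynomial in the support of the joint prior [7]. We know of no earlier hardness of approximation for randomized mechanisms in the model of [4].

Much of the later literature allows payments. Cai, Daskalakis and Weinberg [2] reduce Bayes-Nash design to outcome optimization in time polynomial in the total number of types, up to small errors in the objective and the incentives. Exact revenue optimization is #P-hard for a public project with many agents [12], and for one buyer with exponentially many types [6]. Recent papers study exact optimization for i.i.d. values [14] and query lower bounds for interdependent values [15]. Large approximation gaps are known for combinatorial auctions [2, 8], which have exponentially many outcomes. In our instances, all outcomes and types are listed, and the design problem for any constant number of the agents is a small linear program.

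Another line of work asks which truthful mechanisms exist without payments. Gibbard [11] characterized those that use only rankings, and Filos-Ratsikas and Miltersen [10] bounded worst-case welfare relative to the best outcome. Our benchmark is the best truthful mechanism for the instance, so the loss we establish is entirely computational.

Our proofs draw on several known ideas. Lemma 2 is a quantitative relative of the field expansion step in proofs of Arrow's theorem [19], and it uses a discrete form of the envelope argument of auction theory [16]. Lemma 3 adapts Nisan and Szegedy's method of bounding sensitivity by degree [17]. Encoding independent sets by linear equations, and combining equations to amplify a gap, come from work on maximum feasible subsystems [1, 9].

## 7 Conclusions and future research

Randomization makes mechanism design tractable for a constant number of agents. We showed that, for dominant strategies, this does not extend to many agents. Exact design is EXP-complete. Unless P = NP, the best approximation ratio achievable in polynomial time, as a function of the number of outcomes, is $m^{1-o(1)}$, and the ratio $m$ is achieved by ignoring the agents.

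Several questions remain. In terms of the number of agents, our bound of $N^{1/10}$ does not match the ratio $N$ of dictatorship. Our approximation bound also uses exact truthfulness, and types whose stakes differ by polynomial factors. It does not settle the problem when small gains from lying are tolerated, or when every type is normalized to the same utility range. Finally, it would be useful to find structured preference domains on which the many-agent problem can be solved efficiently.
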